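\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{\textbf{A short proof of the heat dynamics beyond the logarithmic shift in the two-dimensional Fisher-KPP equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $\partial_tu=\Delta u+u-u^2$ in the plane, with an initial datum lying between two step functions. Roquejoffre and Roussier-Michon showed that, beyond Bramson's logarithmic delay, the position of the front is described by the heat equation in the transverse variable, up to an arbitrarily small error $\e$. We give a short proof that uses only the maximum principle, the heat kernel and the tail of the critical wave. In particular it does not use Bramson's theorem, which it reproves. It also removes $\e$: a single solution of the heat equation describes the front, with the optimal error $O(t^{-1/2})$. The known examples of convergence and nonconvergence follow from a formula for this solution.
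\end{abstract}

\section{Introduction}

We study, for large times, the solution $u$ with values in $[0,1]$ of
\begin{equation}\label{KPP}
\begin{array}{ll}
u_t=\Delta u+u-u^2,&\quad t>1,\ (x,y)\in\RR^2,\\
u(1,x,y)=u_0(x,y),&\quad (x,y)\in\RR^2.
\end{array}
\end{equation}
The datum $u_0$ is continuous and, with $H$ the Heaviside function and for some $x_2<x_1$,
\begin{equation}\label{data}
1-H(x-x_2)\le u_0(x,y)\le 1-H(x-x_1).
\end{equation}
The slowest planar travelling wave has speed $2$. Its profile $U$ satisfies $U'<0$ and, after a translation,
\begin{equation}\label{wave}
U''+2U'+U-U^2=0,\qquad U(-\infty)=1,\qquad U(x)\sim xe^{-x}\ \hbox{ as }x\to+\infty .
\end{equation}
These classical facts about an ODE (see \cite{KPP,Br}) are all that we borrow from the theory of the Fisher-KPP equation.

\subsection{Earlier work in one dimension}

Kolmogorov, Petrovskii and Piskunov \cite{KPP} proved that the solution issued from a step takes the shape $U$ for large times. Bramson \cite{Br} showed by probabilistic methods that, for step-like data, this wave sits at $2t-\frac32\ln t+x_\infty+o(1)$. A PDE proof was given by Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR} up to $O(1)$, and by Nolen, Roquejoffre and Ryzhik \cite{NRR1} up to $o(1)$. The next term is $-3\sqrt\pi/\sqrt t$. It was predicted by Ebert and van Saarloos \cite{ES} and established in \cite{NRR2}. See \cite{Gr} for further terms and \cite{AHR} for another approach to convergence rates.

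\subsection{The problem and the results}

In two dimensions the shift $x_\infty$ becomes a function of $(t,y)$. The main theorem of Roquejoffre and Roussier-Michon \cite[Theorem 1.2]{RR} describes it as follows. For each small $\e>0$ there are a time $T_\e$ and a solution $a^\e$ of $a_t=a_{yy}$, with $a^\e(1,\cdot)$ and $a_y^\e(1,\cdot)$ bounded uniformly in $\e$, such that
\begin{equation}\label{old}
u(t,x,y)=U\Bigl(x-2t+\frac32\ln t-\ln\bigl(a^\e(t,y)+O(\e)\bigr)\Bigr)+O(t^{-1/2}),\qquad t\ge T_\e .
\end{equation}
Our aim is a simpler proof, and the argument turns out to give more. Let $G(t,y)=(4\pi t)^{-1/2}e^{-y^2/4t}$.

\begin{thm}\label{main}
Let $u_0$ satisfy \eqref{data}. There are a bounded function $m$, given by \eqref{m} below, and constants $T,c,C>0$ such that
$$
a(t,y)=\int_\RR G(t,y-y')\,m(y')\,dy'
$$
satisfies $c\le a\le C$ for $t\ge T$, and
$$
\sup_{(x,y)\in\RR^2}\Bigl|u(t,x,y)-U\Bigl(x-2t+\frac32\ln t-\ln a(t,y)\Bigr)\Bigr|\le\frac C{\sqrt t},\qquad t\ge T .
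$$
\end{thm}

The functions $a(1,\cdot)$ and $a_y(1,\cdot)$ are bounded. So \eqref{old} holds with $a^\e=a$ and $T_\e=T$ for every $\e$, and with the term $O(\e)$ equal to zero. If $u_0$ does not depend on $y$, then $a$ is constant and we obtain Bramson's theorem for these data. The term $-3\sqrt\pi/\sqrt t$ then shows that the rate cannot be improved.

Set $\sigma_\infty(t,y)=-\ln a(t,y)$. By Theorem \ref{main}, for each $\lambda\in(0,1)$, the points of the level set $\{u(t,\cdot)=\lambda\}$ satisfy
$$
x=2t-\frac32\ln t-\sigma_\infty(t,y)+U^{-1}(\lambda)+O(t^{-1/2}).
$$
The second result tells when this position settles down.

\begin{thm}\label{examples}
\begin{enumerate}
\item There is a datum satisfying \eqref{data}, nonincreasing in $x$, for which $\sigma_\infty(t,0)$ has no limit as $t\to+\infty$.
\item If $u_0$ satisfies \eqref{data} and is periodic in $y$, or independent of $y$, then $\sigma_\infty(t,y)$ tends to a constant, uniformly in $y$.
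\item Let $u_0^\pm$ be two data as in item 2, and $\sigma^\pm$ the corresponding constants. Let $u_0$ satisfy \eqref{data} and $u_0-u_0^\pm\to0$ as $y\to\pm\infty$, uniformly in $x$. Then
$$
\lim_{t\to+\infty}\sigma_\infty(t,y)=-\ln\frac{e^{-\sigma^+}+e^{-\sigma^-}}2
$$
locally uniformly in $y$. The convergence is uniform if and only if $\sigma^+=\sigma^-$.
\end{enumerate}
\end{thm}

This recovers \cite[Theorem 1.3]{RR}; our sign for $\sigma_\infty$ is the one for which the limit formula stated there holds. Item 3 also covers two different periodic limits, a case mentioned but not treated in \cite{RR}. (In the arXiv version of \cite{RR}, the asymptotically periodic case is stated with a limit as $y\to+\infty$ only. Its proof uses both ends, and item 3 shows that both are needed.)

\subsection{Related results in several dimensions}

For compactly supported data, G\"artner \cite{Ga} located the front up to $O(1)$. Roquejoffre, Rossi and Roussier-Michon \cite{RRR} then proved convergence to a wave in each direction, with the same scheme as in \cite{NRR1,RR}. General unbounded supports are surveyed in \cite{HR}. For bistable equations, slow transverse dynamics of planar fronts is studied in \cite{RRb}; see \cite{dRW} for systems. Our proof of Theorem \ref{main} applies without change to $y\in\RR^{N-1}$.

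\section{Equations, method and plan}\label{s2}

Below, $c$ and $C$ are positive constants that do not depend on $(t,x,y)$, and $x_+=\max(x,0)$. As in \cite{NRR1,RR}, we follow the front and remove its exponential decay:
$$
v(t,x,y)=e^x\,u\Bigl(t,x+2t-\frac32\ln t,y\Bigr).
$$
Then $0<v\le e^x$ for $t>1$, and
\begin{equation}\label{v}
Lv+e^{-x}v^2=0,\qquad\hbox{where }\ Lv=v_t-\Delta v+\frac3{2t}(v_x-v).
\end{equation}
The wave becomes $V(x)=e^xU(x)$, which solves $V''=e^{-x}V^2=e^xU^2>0$. Integrating this equation and using \eqref{wave}, we see that $V$, $V'$ and $V''$ are equivalent to $e^x$ at $-\infty$, and that
\begin{equation}\label{V1}
V''=O(e^{-x/2}),\qquad V'=1+O(e^{-x/2}),\qquad V=x+O(1)\qquad\hbox{as }x\to+\infty .
\end{equation}
Consequently, on the whole line,
\begin{equation}\label{V2}
0<V''\le CV',\qquad \frac c{1+x_+}\le\frac{V'}V\le\frac C{1+x_+}.
\end{equation}

We use the maximum principle in its usual form for unbounded domains \cite{PW}. Suppose that, on bounded time intervals, the coefficients of $\partial_t-\Delta+B\cdot\nabla+B_0$ are bounded and a subsolution is at most $Ce^{|x|}$. If the subsolution is nonpositive on the parabolic boundary, then it is nonpositive.

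The proof rests on the estimate
\begin{equation}\label{key}
\bigl|v(t,x,y)-a(t,y)\,xe^{-x^2/4t}\bigr|\le C\qquad\hbox{for }t\ge2,\ x\ge0,\ y\in\RR .
\end{equation}
At $x$ of order $\sqrt t$, it determines $v$ with a relative error $O(t^{-1/2})$. Two observations do the rest of the work.
\begin{enumerate}
\item If $\omega$ is an approximate solution, then $v/\omega$ and $\omega/v$ satisfy the same linear differential inequality. One barrier therefore carries the relative error from $x\approx\sqrt t$ to the whole region on its left.
\item To prove \eqref{key}, we write Duhamel's formula on the whole plane, with the drift and the nonlinear term as sources, and take the odd part in $x$. The reflected term $v(t,-x,y)$ is at most $1$ for $x\ge0$, so no boundary condition is needed. The heat kernel is a product, and its second factor gives the heat equation in $y$.
\end{enumerate}
These replace the self-similar variables, the moving Dirichlet problems, the spectral and regularity estimates, and the restart at time $\e^{-2}$ used in \cite{RR}.

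Several ingredients are not new. The splitting into a front zone and a diffusive zone, and the role of $xe^{-x^2/4t}$, come from \cite{ES,HNRR,NRR1,RR}. Approximate solutions joining the wave to a Gaussian tail appear in \cite{NRR2,Gr}, and explicit barriers related to that of Lemma \ref{upper} in \cite{Gi,AGX}. Berestycki, Brunet and Derrida \cite{BBD} treat $u^2$ as a source and take exponential moments in one dimension; formula \eqref{m} is a relative of their identity. Dividing by a positive comparison function is a classical device \cite{PW}, as is linearising the logistic equation by taking reciprocals.

Section \ref{s3} shows that \eqref{key} controls the front, and Section \ref{s4} proves \eqref{key}. Section \ref{s5} checks that $a$ is positive and concludes the proof of Theorem \ref{main}. Section \ref{s6} proves Theorem \ref{examples}.

\section{Control of the front from the diffusive zone}\label{s3}

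In this section $a$ is any function such that, for $t\ge T_0\ge2$,
\begin{equation}\label{a}
a_t=a_{yy},\qquad c\le a\le C,\qquad |a_y|\le C/\sqrt t .
\end{equation}

\begin{prop}\label{inner}
If \eqref{key} and \eqref{a} hold for $t\ge T_0$, then for all large $t$
$$
\sup_{(x,y)\in\RR^2}\bigl|e^{-x}v(t,x,y)-U(x-\ln a(t,y))\bigr|\le C/\sqrt t .
$$
\end{prop}

\subsection{An approximate solution}

Fix a smooth function $\chi\ge0$ with $\chi(x)=0$ for $x\le0$ and $\chi(x)=x^2$ for $x\ge1$. Set
$$
P=e^xU(x-\ln a)=aV(x-\ln a),\qquad g=e^{-\chi(x)/4t},\qquad\omega=Pg .
$$
Since $a$ solves the heat equation, differentiation gives
$$
P_{xx}=e^{-x}P^2,\qquad P_t-P_{yy}=\frac{a_y^2}a\,(V'-V'')(x-\ln a).
$$
Hence, by \eqref{V1}, \eqref{V2} and \eqref{a},
\begin{equation}\label{P1}
\frac c{1+x_+}\le\frac{P_x}P\le\frac C{1+x_+},\qquad\frac{|P_t-P_{yy}|}P\le\frac C{t(1+x_+)},
\end{equation}
\begin{equation}\label{P2}
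P\ge c(1+x),\qquad P=ax+O(1),\qquad xP_x-P=O(1)\qquad\hbox{for }x\ge0 .
\end{equation}

\begin{lm}\label{residual}
Let $R=L\omega+e^{-x}\omega^2$. There is $C_1>0$ such that, for $t\ge T_0$ and $x\le\sqrt t$,
$$
\frac{|R|}\omega\le r(t,x):=\frac{C_1}{t(1+x_+)} .
$$
\end{lm}

\begin{proof}
Using $P_{xx}=e^{-x}P^2$, we find
$$
\frac R\omega=\frac{P_t-P_{yy}}P+\frac3{2t}\frac{\omega_x}\omega-e^{-x}P(1-g)+\Bigl[\frac{g_t-g_{xx}}g-2\frac{P_x}P\frac{g_x}g-\frac3{2t}\Bigr].
$$
For $x\le1$, every term is $O(1/t)$. Let $1\le x\le\sqrt t$. The first term is $O(1/(tx))$ by \eqref{P1}. So is the second, since $\omega_x/\omega=P_x/P-x/(2t)=O(1/x)$. The third is $O(x^3e^{-x}/t)$. The bracket equals
$$
\frac1{2t}+\frac{xP_x}{tP}-\frac3{2t}=\frac{xP_x-P}{tP},
$$
which is $O(1/(tx))$ by \eqref{P2}.
\end{proof}

\subsection{The ratio and its reciprocal}

Set $W=e^{-x}\omega\in(0,1)$ and
$$
Mz=z_t-\Delta z-b\,z_x-2\frac{\omega_y}\omega z_y,\qquad b=2\frac{\omega_x}\omega-\frac3{2t}.
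$$
For $x\le\sqrt t$ these coefficients are bounded, since $\omega_y/\omega=(1-P_x/P)\,a_y/a$.

\begin{lm}\label{ratio}
For $t\ge T_0$ and $x\le\sqrt t$, both $z=v/\omega-1$ and $z=\omega/v-1$ satisfy
\begin{equation}\label{z}
Mz+Wz\le r(1+z).
\end{equation}
\end{lm}

\begin{proof}
Let $\rho=v/\omega$. As $L(\rho\omega)=\rho L\omega+\omega M\rho$, equation \eqref{v} reads
$$
M\rho=W\rho(1-\rho)-\rho R/\omega .
$$
Since $\rho(1-\rho)\le1-\rho$, we get $M\rho\le W(1-\rho)+r\rho$. Moreover,
$$
M\Bigl(\frac1\rho\Bigr)=-\frac{M\rho}{\rho^2}-\frac{2|\nabla\rho|^2}{\rho^3}\le W\Bigl(1-\frac1\rho\Bigr)+\frac r\rho .
$$
These are the two inequalities claimed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inner}]
We work in $\Omega=\{t\ge T,\ x\le\eta\sqrt t,\ y\in\RR\}$, where $\eta\le\frac12$ and $T\ge\max(T_0,\eta^{-2})$ will be chosen below. In $\Omega$ we have $1+x_+\le2\eta\sqrt t$. By \eqref{P1},
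$$
b\ge\frac c{1+x_+}-\frac{C(1+x_+)}t\ge\frac{c-4C\eta^2}{1+x_+}.
$$
So there is $c_1>0$, independent of $\eta$ and $T$, such that for all small $\eta$
$$
b\ge\frac{c_1}{1+x_+}\ \hbox{ in }\Omega,\qquad W=U(x-\ln a)\ge c_1\ \hbox{ for }x\le0 .
$$
Fix such an $\eta$ with $\eta\le c_1/8$. For $K>0$, consider
$$
\bar z=\frac K{\sqrt t}\,(3-e^\zeta),\qquad\zeta=\frac x{\sqrt t}.
$$
In $\Omega$ we have $K\le\sqrt t\,\bar z\le3K$, $\bar z_{xx}<0$, $\bar z_x=-Ke^\zeta/t$ and
$$
\bar z_t=\frac K{2t^{3/2}}\bigl((1+\zeta)e^\zeta-3\bigr)\ge-\frac{2K}{t^{3/2}} .
$$
Therefore
$$
M\bar z+W\bar z\ge\frac Kt\Bigl(be^\zeta+\sqrt t\,W-\frac2{\sqrt t}\Bigr)\ge\frac Kt\,\frac{c_1-4\eta}{1+x_+}\ge\frac{Kc_1}{2t(1+x_+)} ,
$$
where we used the term $be^\zeta$ for $x\ge0$ and the term $\sqrt t\,W$ for $x\le0$. If $\sqrt T\ge12C_1/c_1$ and $K\ge4C_1/c_1$, then $Kc_1/2\ge C_1(1+3K/\sqrt t)$, and so
\begin{equation}\label{zbar}
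M\bar z+W\bar z\ge r(1+\bar z)\qquad\hbox{in }\Omega .
\end{equation}

Let $z$ be either function of Lemma \ref{ratio}. On the boundary $x=\eta\sqrt t$, estimates \eqref{key} and \eqref{P2} give $|v-\omega|\le C$ and $\omega\ge c\eta\sqrt t$. Fixing $T$ large, we have $z\le C/\sqrt t$ there.

Next, $z$ is bounded in $\Omega\cap\{t\le T'\}$ for every $T'$. Indeed, on this set $W$ and $e^{-x}v$ lie between a positive constant and $1$. For $e^{-x}v$, this is because $u$ is above the solution of the heat equation with datum $1-H(x-x_2)$.

We may thus choose $K$ so large that $z\le\bar z$ at $t=T$ and on $x=\eta\sqrt t$. By \eqref{z}, \eqref{zbar} and the maximum principle for $M+W-r$, we have $z\le\bar z$ in $\Omega$. Since $1-v/\omega\le\omega/v-1$, the two choices of $z$ together give
$$
|v/\omega-1|\le3K/\sqrt t\qquad\hbox{in }\Omega .
$$
Hence $|e^{-x}v-W|\le3K/\sqrt t$ in $\Omega$, while
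$$
|W-U(x-\ln a)|\le U(x-\ln a)\,\frac{\chi(x)}{4t}\le\frac Ct .
$$
Finally, for $x\ge\eta\sqrt t$, both $e^{-x}v$ and $U(x-\ln a)$ are at most $Cxe^{-x}\le C/\sqrt t$, by \eqref{key} and \eqref{P2}.
\end{proof}

\section{The diffusive zone}\label{s4}

\subsection{An explicit upper bound}

\begin{lm}\label{upper}
There is $A>0$, depending only on $x_1$, such that for all $t\ge1$
$$
v(t,x,y)\le\Phi(t,x):=\begin{cases}e^x&\hbox{if }x\le1,\\ Axe^{-x^2/12t}&\hbox{if }x>1.\end{cases}
$$
\end{lm}

\begin{proof}
Let $\theta=t+2\sqrt t$ and
$$
\bar v=Ax\exp\Bigl(-\frac{x^2}{4\theta}-\frac8{\sqrt t}\Bigr).
$$
For $x>0$, writing $p=x/\theta$, we compute
$$
\frac{L\bar v}{\bar v}=\frac4{t^{3/2}}+\Bigl(\frac3{2\theta}-\frac3{2t}\Bigr)+\Bigl(\frac{p^2}{4\sqrt t}-\frac{3p}{4t}\Bigr)+\frac3{2tx}\ge\Bigl(4-3-\frac9{16}\Bigr)\frac1{t^{3/2}}>0 .
$$
On the other hand $Lv\le0$. We have $v(t,1,y)\le e$ and $\bar v(t,1)\ge Ae^{-9}$. Also $v(1,x,y)\le e^x$, and $v(1,x,y)=0$ for $x>x_1-2$. So, for $A$ large, the maximum principle gives $v\le\bar v$ in $\{x\ge1\}$. It remains to note that $\theta\le3t$.
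\end{proof}

We shall use the following consequences, valid for $t\ge1$:
\begin{equation}\label{Phi}
\Phi\le C\sqrt t,\qquad\int_\RR(t+x^2)\,\Phi(t,x)\,dx\le Ct^2,\qquad e^{-x}\Phi^2\le Ce^{-|x|/2}.
\end{equation}

\subsection{The odd part of Duhamel's formula}

Define
\begin{equation}\label{m}
2\sqrt\pi\,m(y)=\int_\RR\xi\,v(1,\xi,y)\,d\xi+\int_1^{\infty}\!\!\int_\RR\Bigl(\frac3{2s}\,v-\xi e^{-\xi}v^2\Bigr)(s,\xi,y)\,d\xi\,\frac{ds}{s^{3/2}} .
\end{equation}
By \eqref{Phi}, the inner integral converges absolutely, with a bound independent of $(s,y)$. So $m$ is bounded.

\begin{prop}\label{outer}
Estimate \eqref{key} holds with $a(t,\cdot)=G(t,\cdot)*m$.
\end{prop}

\begin{proof}
Equation \eqref{v} can be written
$$
(\partial_t-\Delta)(t^{-3/2}v)=-t^{-3/2}\Bigl(\frac3{2t}v_x+e^{-x}v^2\Bigr),
$$
and $v$, $e^{-x}v^2$ are bounded on bounded time intervals. Fix $t\ge2$ and $x\ge0$, and set
$$
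\Gamma(\tau,\xi,y)=\bigl[G(\tau,x-\xi)-G(\tau,x+\xi)\bigr]\,G(\tau,y).
$$
We write Duhamel's formula at $x$ and at $-x$, with the derivative in $v_x$ moved onto the kernel, and subtract:
\begin{multline}\label{duhamel}
\frac{v(t,x,y)-v(t,-x,y)}{t^{3/2}}=\iint\Gamma(t-1,\xi,y-y')\,v(1,\xi,y')\,d\xi\,dy'\\
+\int_1^t\!\iint\Bigl(\frac3{2s}\,v\,\Gamma_\xi-e^{-\xi}v^2\,\Gamma\Bigr)\,d\xi\,dy'\,\frac{ds}{s^{3/2}} .
\end{multline}
In the last integral, $v$ is taken at $(s,\xi,y')$ and $\Gamma$ at $(t-s,\xi,y-y')$. Note that $\Gamma(\tau,0,y)=0$, and let
$$
D(\tau,y)=\Gamma_\xi(\tau,0,y)=-2G_x(\tau,x)\,G(\tau,y)=\frac{xe^{-x^2/4\tau}}{2\sqrt\pi\,\tau^{3/2}}\,G(\tau,y).
$$
In the right side of \eqref{duhamel}, replace $\Gamma$ by $\xi D(t,y-y')$, $\Gamma_\xi$ by $D(t,y-y')$, and $\int_1^t$ by $\int_1^\infty$. By \eqref{m}, the result is exactly
$$
t^{-3/2}\,xe^{-x^2/4t}\,a(t,y).
$$
Since $0<v(t,-x,y)\le1$, it suffices to show that this replacement costs $O(t^{-3/2})$, uniformly in $(x,y)$. Write $\|\cdot\|$ for the $L^1$ norm in the variable $y$. Scaling of the heat kernel gives
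$$
\sup|G_{xxx}(\tau,\cdot)|\le C\tau^{-2},\qquad\|D(\tau)\|\le C\tau^{-1},\qquad\|D_\tau(\tau)\|\le C\tau^{-2}.
$$

\emph{1. The times $1\le s\le t/2$.} We have
$$
\Gamma_\xi(\tau,\xi,y)-D(\tau,y)=-\bigl[G_x(\tau,x-\xi)+G_x(\tau,x+\xi)-2G_x(\tau,x)\bigr]\,G(\tau,y),
$$
and the bracket is at most $C\xi^2\tau^{-2}$ in absolute value. Also $\|D(t-s)-D(t)\|\le Cst^{-2}$. Hence
$$
\|\Gamma_\xi(t-s,\xi)-D(t)\|\le C\,\frac{s+\xi^2}{t^2},\qquad\|\Gamma(t-s,\xi)-\xi D(t)\|\le C|\xi|\,\frac{s+\xi^2}{t^2},
$$
the second bound following from the first by integration in $\xi$. With $s=1$, this shows that the initial term costs $O(t^{-2})$. By \eqref{Phi}, the integral over $[1,t/2]$ costs at most
$$
\frac C{t^2}\int_1^{t/2}\!\!\int_\RR(s+\xi^2)\Bigl(\frac{\Phi(s,\xi)}s+|\xi|e^{-|\xi|/2}\Bigr)d\xi\,\frac{ds}{s^{3/2}}\le\frac C{t^2}\int_1^{t/2}\frac{ds}{\sqrt s}\le\frac C{t^{3/2}} .
$$

\emph{2. The times $s\ge t/2$.} Here we bound the two expressions separately. After the replacement, these times contribute at most
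$$
C\|D(t)\|\int_{t/2}^\infty s^{-3/2}\,ds\le Ct^{-3/2}.
$$
For their contribution to \eqref{duhamel}, we use
$$
\int_\RR\|\Gamma_\xi(\tau,\xi)\|\,d\xi\le\frac C{\sqrt\tau},\qquad\int_0^\infty\|\Gamma(\tau,\xi)\|\,d\tau=\min(x,|\xi|).
$$
The last identity is the formula for the Green function of $-\partial_{xx}$ on the half-line. By \eqref{Phi}, the contribution is at most
$$
\frac C{t^2}\int_{t/2}^t\frac{ds}{\sqrt{t-s}}+\frac C{t^{3/2}}\int_\RR|\xi|e^{-|\xi|/2}\,d\xi\le\frac C{t^{3/2}} .
$$
This proves the proposition.
\end{proof}

\section{Large time asymptotics: proof of Theorem \ref{main}}\label{s5}

As $m$ is bounded, $a=G*m$ solves the heat equation, with $|a|\le C$ and $|a_y|\le C/\sqrt t$. To apply Proposition \ref{inner}, we only need to bound $a$ from below.

Let $\ell(t)=\frac32\ln t+x_2-3$ and $q(t,x,y)=t^{-3/2}v(t,x+\ell(t),y)$. This brings us back to a frame of constant speed, and \eqref{v} becomes
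$$
q_t-\Delta q+hq=0,\qquad h(t,x,y)=e^{-x-\ell(t)}\,v(t,x+\ell(t),y).
$$
Lemma \ref{upper} gives $e^{-x}v\le Ce^{-5x/6}$ everywhere, so $h\le Ct^{-5/4}$ for $x\ge0$. Thus $q\exp\bigl(C\int_1^ts^{-5/4}ds\bigr)$ is a nonnegative supersolution of the heat equation in $\{x>0\}$, and the exponential factor is bounded. By \eqref{data}, $q(1,x,y)\ge c$ for $0<x<1$. Comparing with the solution of the Dirichlet heat equation in $\{x>0\}$, we obtain for $t\ge2$
$$
q(t,\sqrt t,y)\ge c\int_0^1G(t-1,\sqrt t-\xi)\,\bigl(1-e^{-\xi\sqrt t/(t-1)}\bigr)\,d\xi\ge\frac ct .
$$
In other words, $v(t,x,y)\ge c\sqrt t$ at $x=\sqrt t+\ell(t)$, a point which is positive for large $t$. Since $0\le xe^{-x^2/4t}\le\sqrt t$ for $x\ge0$, Proposition \ref{outer} yields $a(t,y)\ge c-C/\sqrt t$ for large $t$ and all $y$.

So \eqref{key} and \eqref{a} hold for large $t$, and Proposition \ref{inner} gives Theorem \ref{main}. \qed

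\section{Convergence and nonconvergence: proof of Theorem \ref{examples}}\label{s6}

The map $u_0\mapsto m$ commutes with translations in $y$. It also has the following continuity property.

\begin{lm}\label{local}
Let $u_0^n$ and $\tilde u_0^n$ satisfy \eqref{data} with $x_1,x_2$ independent of $n$, and let $m^n$, $\tilde m^n$ be given by \eqref{m}. If $u_0^n-\tilde u_0^n\to0$ pointwise, then $m^n(0)-\tilde m^n(0)\to0$.
\end{lm}

\begin{proof}
The function $u-u^2$ is $1$-Lipschitz on $[0,1]$. So the solutions satisfy $|u^n-\tilde u^n|\le e^{t-1}e^{(t-1)\Delta}|u_0^n-\tilde u_0^n|$, which tends to $0$ pointwise. The bound $\Phi$ does not depend on $n$, and dominated convergence in \eqref{m} concludes the proof.
\end{proof}

\subsection{Oscillating data}

The construction follows the idea of \cite[Section 6.1]{RR}. Let $\phi$ be continuous and nonincreasing, with $\phi=1$ on $(-\infty,0]$ and $\phi=0$ on $[1,+\infty)$. For the data $\phi(x)$ and $\phi(x-1)$, the function $m$ is constant, equal to $\mu_0$ and $\mu_1$ respectively. The two solutions are translates of each other, so Theorem \ref{main} gives $\mu_1=e\mu_0>0$.

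Let $j_n\in\{0,1\}$ be the parity of $n$. Choose a continuous function $\beta:\RR\to[0,1]$ equal to $j_n$ on $\{n!+1\le|y|\le(n+1)!\}$ for every $n\ge2$, and set
$$
u_0(x,y)=\phi(x-\beta(y)),\qquad J_n=\{2\,n!\le|y|\le(n+1)!/2\}.
$$
For any points $y_n\in J_n$, the difference $u_0(x,y+y_n)-\phi(x-j_n)$ tends to $0$ pointwise. By Lemma \ref{local}, $\sup_{J_n}|m-\mu_{j_n}|\to0$.

At the times $t_n=n!\,(n+1)!$ we have $n!/\sqrt{t_n}\to0$ and $(n+1)!/\sqrt{t_n}\to+\infty$. Hence $\int_{J_n}G(t_n,y)\,dy\to1$, and $a(t_n,0)-\mu_{j_n}\to0$. Since $\mu_0\ne\mu_1$, item 1 follows.

\subsection{Periodic data}

If $u_0$ is periodic in $y$, so is $m$. Let $\mu$ be its mean. Then $m-\mu$ has a bounded primitive, and an integration by parts gives $a=\mu+O(t^{-1/2})$ uniformly in $y$. The lower bound on $a$ shows that $\mu>0$. This proves item 2, with limit $-\ln\mu$.

\subsection{Data with prescribed behaviour at both ends}

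Let $m^\pm$ be the periodic functions associated with $u_0^\pm$. Their means are $\mu^\pm=e^{-\sigma^\pm}$. Lemma \ref{local}, applied to translates of $u_0$ and $u_0^\pm$, shows that $m-m^\pm\to0$ as $y\to\pm\infty$. Therefore
$$
m=\mu^-+(\mu^+-\mu^-)H+m_1+m_2,
$$
where $m_1=(m^+-\mu^+)H+(m^--\mu^-)(1-H)$ has a bounded primitive, and $m_2$ is bounded and tends to $0$ at $\pm\infty$. Both $G*m_1$ and $G*m_2$ tend to $0$ uniformly as $t\to+\infty$. So, uniformly in $y$,
$$
a(t,y)=\mu^-+(\mu^+-\mu^-)\int_{-\infty}^{y/\sqrt t}G(1,y')\,dy'+o(1).
$$
The right side tends to $(\mu^++\mu^-)/2$ locally uniformly in $y$, and uniformly if and only if $\mu^+=\mu^-$. This proves item 3. \qed

\end{document}
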